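\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\lcp}{lcp}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Near-Linear Search for Matching Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A matching frame in a two-dimensional string is a rectangle whose top side spells the same string as its bottom side, and whose left side spells the same string as its right side. For a square string of size $n$, a matching frame of the largest perimeter can be found in $\tilde{\Oh}(n^{5/4})$ time, while near-linear time was known only for approximating this perimeter [Boneh, Fried, Golan, Kraus, Miclaus, and Shur, CPM 2024]. We close this gap with a simple deterministic algorithm that solves the exact problem in $\Oh(n\log^{6}n)$ time, for any aspect ratio of the string. The same bound holds for maximising or minimising the area, or any other monotone function of the side lengths. It also holds for counting the matching frames, and all $k$ of them can be reported in $\Oh(n\log^{6}n+k)$ time.
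\end{abstract}

\section{Introduction}

Detecting repetitions is one of the oldest tasks in algorithms on strings. In one dimension it is essentially settled: for example, all maximal repetitions can be computed in linear time~\cite{KK99}. In two dimensions there are several natural notions of a repetition, and each needs its own algorithm. Apostolico and Brimkov~\cite{AB00} introduced quartics, which consist of $2\times2$ copies of the same block, and Amir, Landau, Marcus, and Sokol~\cite{ALMS20} introduced two-dimensional runs. Both the distinct quartics and the runs can be found in near-linear time~\cite{CRRWZ20,CGG24}.

This paper concerns a repetition that constrains only the boundary of a rectangle. A \emph{matching frame} in a two-dimensional text $T$ is a tuple $(u,d,\ell,r)$ with $u<d$ and $\ell<r$ such that
\[
T[u][\ell\dd r]=T[d][\ell\dd r]\qquad\text{and}\qquad T[u\dd d][\ell]=T[u\dd d][r].
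\]
Its \emph{height} is $d-u$, its \emph{width} is $r-\ell$, and its \emph{perimeter} is twice their sum. Copies of such a rectangle can be glued along their equal sides. This produces a periodic colouring of the plane in which every $2\times2$ block comes from $T$. A matching frame thus certifies that local rules obeyed by $T$ admit a periodic solution.

Let $T$ have $H$ rows and $W$ columns, and let $n=HW$. Matching frames were introduced by Boneh, Fried, Golan, Kraus, Miclaus, and Shur~\cite{Frames}, who studied the problem of finding one of the largest perimeter. For $H=W$, their exact algorithm takes $\tilde{\Oh}(H^{2.5})=\tilde{\Oh}(n^{5/4})$ time.\footnote{The notation $\tilde{\Oh}(\cdot)$ hides factors polylogarithmic in $n$.} They also gave a near-linear $(1-\varepsilon)$-approximation for every constant $\varepsilon>0$. This left open whether the exact problem can be solved in near-linear time, and we are not aware of any later improvement.

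The difficulty lies in elongated frames. Consider frames of height about $h$ and width about $w\ge h$. Scanning the text once for each height takes $\tilde{\Oh}(nh)$ time. Alternatively, one can list the maximal candidates for the two horizontal sides and for the two vertical sides, and combine them by range searching. There are only $\Oh(nh/w)$ candidates of the first kind, but there may be $\Theta(nw/h)$ of the second. For $w\approx n^{1/2}$ and $h\approx n^{1/4}$, both methods cost about $n^{5/4}$.

\paragraph{Our contribution.}
We show that most candidates for the vertical sides never have to be listed, and obtain the following result. Call a function $f(h,w)$ \emph{monotone} if it is non-decreasing or non-increasing in each of its arguments. We assume that it can be evaluated in constant time.

\begin{theorem}\label{thm:main}
Given a two-dimensional text of size $n$, in $\Oh(n\log^{6}n)$ deterministic time we can find a matching frame of the largest perimeter, or conclude that there is no matching frame. The same holds for maximising or minimising any monotone function of the height and the width.
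\end{theorem}

\noindent The time is optimal up to the polylogarithmic factor. In Section~\ref{sec:counting} we show that it also suffices to count the matching frames, and to report them with constant extra time per frame.

Our starting point is the idea behind the index for rectangular patterns of Gawrychowski and G\'orkiewicz~\cite{GG25}. They orient the pattern so that it is long in a known direction. If its shorter side is $\tau$, it must then cross one of the cuts spaced $\tau$ apart along that direction. Keeping only these cuts saves a factor of $\tau$, which pays for treating every length of the shorter side separately, and range searching joins what lies on the two sides of a cut. For frames, this takes care of the long sides. To handle the short sides, we first partition the pairs of columns into Cartesian products in which the two columns can be tested independently. Our main step is to apply the idea again \emph{inside every product}, placing a cut after about every $\tau$ columns of that product. Pairs that are not separated by such a cut are few enough to be listed. All other pairs are processed in bulk at the cuts.

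Regularly spaced anchors, and four-dimensional range queries that join horizontal and vertical sides, were already used for frames in~\cite{Frames}. The partition into products is a standard divide-and-conquer on sorted strings. Related decompositions of two tries appear in work on longest common substrings~\cite{GGN13,CCIKPRRW18}.

\paragraph{Computational model.}
We use the word RAM with words of $\Omega(\log n)$ bits. A character is an integer that occupies one word. Logarithms are binary, and we assume $H,W\ge2$, since otherwise there are no frames.

\section{Preliminaries}

\paragraph{One-dimensional strings.}
Positions are numbered from $1$, and $S[i\dd j]$ is the fragment of $S$ from position $i$ to position $j$. The length of the longest common prefix of $S$ and $S'$ is denoted by $\lcp(S,S')$. We use the following standard fact~\cite{MM93}: if $S\le Z\le S'$ in the lexicographic order, then
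\begin{equation}\label{eq:lcp}
\lcp(S,S')=\min\{\lcp(S,Z),\lcp(Z,S')\}.
\end{equation}

\paragraph{Two-dimensional strings.}
The character in row $i$ and column $j$ of $T$ is $T[i][j]$. Fragments of a row and of a column are written $T[i][\ell\dd r]$ and $T[u\dd d][j]$. Transposing $T$ maps its matching frames bijectively to those of the transposed text, exchanging height and width.

\paragraph{Cuts.}
The \emph{horizontal cut} $c\in\{1,\dots,H-1\}$ is the line between rows $c$ and $c+1$. The \emph{vertical cut} $x\in\{1,\dots,W-1\}$ is the line between columns $x$ and $x+1$. A frame $(u,d,\ell,r)$ \emph{crosses} the former if $u\le c<d$, and the latter if $\ell\le x<r$. The \emph{order} of a cut is the largest power of two that divides its number.

\paragraph{Bundles.}
A text can have $\Theta(n^{2})$ matching frames, so we process them in sets. A \emph{bundle} is a non-empty set of matching frames that all have the same $u$ and $d$, or all have the same $\ell$ and $r$. One of the two side lengths is therefore constant within a bundle. The \emph{summary} of a bundle consists of its cardinality and two of its frames, one minimising and one maximising the other side length.

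\paragraph{Tools.}
We rely on two classical structures. The first answers longest common extension (LCE) queries, using a suffix array and range minima.

\begin{theorem}[\cite{KSB06,BF00}]\label{thm:lce}
After preprocessing a string of length $n$ in $\Oh(n\log n)$ time, the $\lcp$ of any two of its suffixes can be computed in constant time.
\end{theorem}

\noindent We apply it once, to the concatenation of all rows and columns of $T$ and of their reversals, separated by distinct delimiters. Afterwards, we can compute the $\lcp$ of any two strings read from $T$ along rows or columns, in either direction, and compare them lexicographically in constant time.

The second structure is the range tree. Each node of its last-level trees additionally stores the number of points below it and two such points of extreme weights.

\begin{theorem}[{\cite{Bentley80}, see also \cite[Chapter 5]{BCKO08}}]\label{thm:range}
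Let $t\ge2$ be a constant. A set of $s\le n^{\Oh(1)}$ weighted points in $\mathbb{Z}^{t}$ can be preprocessed in $\Oh(s\log^{t-1}n)$ time for the following queries. Given an axis-parallel box, in $\Oh(\log^{t}n)$ time we obtain the number of points in the box, together with a lightest and a heaviest of them. The points in the box can be listed in constant additional time per point.
\end{theorem}

\noindent Lastly, we need to split pairs of strings into Cartesian products, so that within one product all comparisons go through a single string.

\begin{lemma}\label{lem:pivot}
Let $I$ and $J$ be non-empty sets of indices, and let $s=|I|+|J|$. Suppose that each index $j\in I\cup J$ has a string $Z_j$, and that two of these strings can be compared lexicographically in constant time. In $\Oh(s\log s)$ time we can partition $I\times J$ into products $A\times B$, each with a \emph{pivot} $\pi\in I\cup J$, such that
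\[
\lcp(Z_a,Z_b)=\min\{\lcp(Z_a,Z_\pi),\lcp(Z_b,Z_\pi)\}\qquad\text{for all }(a,b)\in A\times B.
\]
The sum of $|A|+|B|$ over all products is at most $s\lceil\log s\rceil$.
\end{lemma}
\begin{proof}
Create a list with one entry for each element of $I$ and one for each element of $J$, so that an index in $I\cap J$ has two entries. Sort it by the strings, breaking ties arbitrarily. Split the list into two halves whose lengths differ by at most one, and let $\pi$ be the index in the last entry of the first half. Let $I_1,J_1$ be the elements of $I$ and $J$ with entries in the first half, and $I_2,J_2$ those with entries in the second. Output $I_1\times J_2$ and $I_2\times J_1$ with pivot $\pi$, omitting empty products. Then recurse on each half that has at least two entries.

Every pair in $I\times J$ is output exactly once, in the step that separates its two entries. At that step $Z_\pi$ lies between its two strings, so~\eqref{eq:lcp} gives the required equality. The recursion has at most $\lceil\log s\rceil$ levels, and on each level an entry belongs to at most one product.
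\end{proof}

\section{Two-Dimensional Frame Search}\label{sec:reduction}

We now prove Theorem~\ref{thm:main} by reducing it to a problem about one horizontal band of the text. The reduction assigns every frame to exactly one band, either in $T$ or in its transposition, so that the frame crosses one of few vertical cuts.

\paragraph{Principal cuts.}
Among the horizontal cuts crossed by a frame, choose a cut $c$ of the largest order, and let $\tau$ be this order. The numbers $c-\tau$ and $c+\tau$ are divisible by $2\tau$, so neither lies in $\{u,\dots,d-1\}$. Hence
\begin{equation}\label{eq:band}
c-\tau<u\le c<d\le c+\tau.
\end{equation}
Conversely, if~\eqref{eq:band} holds for a cut $c$ of order $\tau$, then $c$ is the only multiple of $\tau$ in $\{u,\dots,d-1\}$. The cut of the largest order is therefore unique and is characterised by~\eqref{eq:band}. We call it the \emph{principal horizontal cut} of the frame. The \emph{principal vertical cut} is defined in the same way.

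\paragraph{Wide and tall frames.}
A frame is \emph{wide} if the order of its principal vertical cut is at least the order of its principal horizontal cut. Otherwise, it is \emph{tall}. For a horizontal cut $c$ of order $\tau$ and for $\sigma\in\{\tau,2\tau\}$, let $\F(c,\sigma)$ be the set of matching frames that satisfy~\eqref{eq:band} and cross a vertical cut divisible by $\sigma$.

The sets $\F(c,\tau)$, taken over all horizontal cuts $c$, partition the wide matching frames. A frame is tall exactly when, after transposition, the order of its principal vertical cut is at least twice that of its principal horizontal cut. Thus the sets $\F(c,2\tau)$ of the transposed text partition the tall matching frames.

\paragraph{Single-band problems.}
It remains to process one set $\F(c,\sigma)$ in time close to the size of the band, which has at most $2\tau$ rows. The next lemma is proved in Section~\ref{sec:band}.

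\begin{lemma}\label{lem:band}
Let $c$ be a horizontal cut of order $\tau$, and let $\sigma\in\{\tau,2\tau\}$. Given the LCE structure for $T$, in $\Oh(\tau W\log^{5}n)$ time we can compute the summaries of $\Oh(\tau W\log^{2}n)$ bundles that partition $\F(c,\sigma)$.
\end{lemma}

There are at most $H/\tau$ horizontal cuts of order $\tau$, and at most $\lceil\log H\rceil$ different orders. Hence the sum of $\tau W$ over all horizontal cuts is $\Oh(n\log n)$, and the same holds in the transposed text. Applying Lemma~\ref{lem:band} to all these cuts gives the following.

\begin{lemma}\label{lem:all}
In $\Oh(n\log^{6}n)$ time we can compute the summaries of $\Oh(n\log^{3}n)$ bundles that partition the set of all matching frames of $T$.
\end{lemma}

Let $f$ be a monotone function of the height and the width. Within a bundle one argument of $f$ is fixed, so both the maximum and the minimum of $f$ over the bundle are attained by frames in its summary. It suffices to evaluate $f$ on these two frames for every bundle. If there are no bundles, there is no matching frame. This proves Theorem~\ref{thm:main}.

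\section{Wide Frames in a Single Band}\label{sec:band}

This section proves Lemma~\ref{lem:band}. There are up to $\tau^{2}$ choices for the top and bottom rows of a frame. We can afford to try all of them at a vertical cut, provided that the cut can be charged to $\tau$ columns. We can also afford to pair each column with $\Oh(\tau)$ others. We show that these two operations are enough, after each column has been copied $\Oh(\log^{2}n)$ times on average.

\paragraph{Setup.}
Fix $c$, $\tau$ and $\sigma$, and write $\F=\F(c,\sigma)$. A \emph{row pair} is a pair of rows $(u,d)$ satisfying~\eqref{eq:band}. A vertical cut is \emph{marked} if it is divisible by $\sigma$. There are at most $\tau^{2}$ row pairs and at most $W/\tau$ marked cuts.

For a row pair $(u,d)$ and a vertical cut $x$, let $\lambda$ be the length of the longest common suffix of $T[u][1\dd x]$ and $T[d][1\dd x]$. Define
\[
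L(u,d,x)=x+1-\lambda,\qquad R(u,d,x)=x+\lcp(T[u][x+1\dd W],\,T[d][x+1\dd W]).
\]
For all $\ell\le x<r$ we have
\begin{equation}\label{eq:rows}
T[u][\ell\dd r]=T[d][\ell\dd r]\iff \ell\ge L(u,d,x)\ \text{ and }\ r\le R(u,d,x).
\end{equation}
Next, read each column $j$ away from the cut $c$ in both directions:
\[
U_j=T[c][j]\,T[c-1][j]\cdots T[1][j],\qquad D_j=T[c+1][j]\,T[c+2][j]\cdots T[H][j].
\]
Let $\up(\ell,r)=\lcp(U_\ell,U_r)$ and $\down(\ell,r)=\lcp(D_\ell,D_r)$. For every row pair $(u,d)$ we have
\begin{equation}\label{eq:cols}
T[u\dd d][\ell]=T[u\dd d][r]\iff \up(\ell,r)\ge c-u+1\ \text{ and }\ \down(\ell,r)\ge d-c.
\end{equation}
Each of the values $L$, $R$, $\up$ and $\down$ is obtained with one LCE query.

\paragraph{Partitioning the pairs of columns.}
Apply Lemma~\ref{lem:pivot} to $I=J=\{1,\dots,W\}$ and the strings $U_j$. Then apply it to each resulting product, this time with the strings $D_j$. In $\Oh(W\log^{2}n)$ time, this partitions $\{1,\dots,W\}^{2}$ into products $A\times B$ with
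\begin{equation}\label{eq:size}
\sum_{A\times B}(|A|+|B|)=\Oh(W\log^{2}n).
\end{equation}
From now on, a \emph{product} means a part of this final partition. It has a pivot $\pi$ inherited from the first application and a pivot $\pi'$ from the second. For a fixed product and a column $j\in A\cup B$, put $\alpha(j)=\up(j,\pi)$ and $\beta(j)=\down(j,\pi')$. We say that $j$ \emph{fits} a row pair $(u,d)$ if $\alpha(j)\ge c-u+1$ and $\beta(j)\ge d-c$.

For $(\ell,r)\in A\times B$, Lemma~\ref{lem:pivot} gives $\up(\ell,r)=\min\{\alpha(\ell),\alpha(r)\}$ and $\down(\ell,r)=\min\{\beta(\ell),\beta(r)\}$. Together with~\eqref{eq:cols}, this yields
\begin{equation}\label{eq:fit}
T[u\dd d][\ell]=T[u\dd d][r]\iff\text{both $\ell$ and $r$ fit $(u,d)$}.
\end{equation}

\paragraph{Selecting the cuts.}
The marked cuts divide the columns of $T$ into \emph{blocks} of at most $\sigma$ columns. For each product $A\times B$ separately, we divide $S=A\cup B$ into \emph{groups} as follows. Start with an empty group, and visit the blocks that intersect $S$ from left to right. Add all elements of $S$ in the visited block to the current group. If the group now has at least $\tau$ elements and the block is not the last block of $T$, \emph{select} the marked cut at the right end of the block. This cut \emph{closes} the group, and we start a new empty one.

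Every group has fewer than $\tau+\sigma\le3\tau$ elements. Every closed group has at least $\tau$ elements, so at most $|S|/\tau$ cuts are selected for the product. After sorting $S$, the groups are found in $\Oh(|S|)$ time.

A pair of columns $(\ell,r)$ with $\ell<r$ belongs to exactly one product. We call it \emph{near} if $\ell$ and $r$ are in the same group of that product, and \emph{far} otherwise. A frame is near or far according to its pair of columns. Note that the columns of a near pair may be very distant in $T$.

\paragraph{Near frames.}
Within a product, each $\ell\in A$ is the left column of fewer than $3\tau$ near pairs. By~\eqref{eq:size}, there are $\Oh(\tau W\log^{2}n)$ near pairs in total. We list them all, and represent a near pair $(\ell,r)$ by the point
\[
(\ell,\ r,\ \up(\ell,r),\ \down(\ell,r))
\]
of weight $r-\ell$. The points from all products go into a single four-dimensional structure of Theorem~\ref{thm:range}.

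For each row pair $(u,d)$ and each marked cut $x$, we query this structure with the box
\begin{equation}\label{eq:box}
[\max\{L(u,d,x),\,x-\sigma+1\},\ x]\times[x+1,\ R(u,d,x)]\times[c-u+1,\infty)\times[d-c,\infty).
\end{equation}
Let $N(u,d,x)$ be the set of frames $(u,d,\ell,r)$ such that the point of $(\ell,r)$ lies in this box.

\begin{lemma}\label{lem:near}
The non-empty sets $N(u,d,x)$ are bundles, and they partition the near frames of $\F$.
\end{lemma}
\begin{proof}
A frame in $N(u,d,x)$ is near and crosses the marked cut $x$. It is a matching frame by~\eqref{eq:rows} and~\eqref{eq:cols}, so it belongs to $\F$. All frames of the set share $u$ and $d$.

Conversely, let $(u,d,\ell,r)\in\F$ be near, and let $x$ be the unique multiple of $\sigma$ with $x-\sigma<\ell\le x$. The frame crosses some marked cut, and $x$ is the smallest multiple of $\sigma$ that is at least $\ell$. Hence $x<r$, and $x$ is a marked cut. By~\eqref{eq:rows} and~\eqref{eq:cols}, the frame belongs to $N(u,d,x)$. No other marked cut is possible, because of the first interval in~\eqref{eq:box}.
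\end{proof}

\noindent As the weights are the widths, the answer to the query is precisely the summary of $N(u,d,x)$.

\paragraph{Far frames.}
Fix a product $A\times B$. For a row pair $(u,d)$ and a cut $x$ selected for this product, let $G$ be the group closed by $x$, and define
\begin{align*}
A'&=\{\ell\in A\cap G:\ \ell\ge L(u,d,x)\text{ and $\ell$ fits $(u,d)$}\},\\
B'&=\{r\in B:\ x<r\le R(u,d,x)\text{ and $r$ fits $(u,d)$}\},\\
M_{A,B}(u,d,x)&=\{(u,d,\ell,r):\ \ell\in A',\ r\in B'\}.
\end{align*}

\begin{lemma}\label{lem:far}
The non-empty sets $M_{A,B}(u,d,x)$, taken over all products, row pairs and selected cuts, are bundles, and they partition the far frames of $\F$.
\end{lemma}
\begin{proof}
Let $\ell\in A'$ and $r\in B'$. The group $G$ contains $\ell$ and lies to the left of the cut $x$, whereas $r>x$. Thus $(\ell,r)$ is far, and the frame $(u,d,\ell,r)$ crosses the marked cut $x$. It is a matching frame by~\eqref{eq:rows} and~\eqref{eq:fit}, so it belongs to $\F$. Again, all frames of the set share $u$ and $d$.

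Conversely, let $(u,d,\ell,r)\in\F$ be far. Let $A\times B$ be the product containing $(\ell,r)$, and let $G$ be its group containing $\ell$. Since $r$ is in a later group, $G$ is closed by a selected cut $x$ with $\ell\le x<r$. By~\eqref{eq:rows} and~\eqref{eq:fit}, we have $\ell\in A'$ and $r\in B'$. The pair $(\ell,r)$ determines the product, the group $G$, and hence $x$, so the frame belongs to only one of the sets.
\end{proof}

To obtain the summaries, we build two three-dimensional structures of Theorem~\ref{thm:range} for the product. They store the points $(j,\alpha(j),\beta(j))$ of weight $j$, one for $j\in A$ and the other for $j\in B$. The group $G$ consists of all elements of $A\cup B$ in an interval of columns, so each of $A'$ and $B'$ is the set of columns whose points lie in a box. Two queries therefore give the cardinalities, minima and maxima of both sets. If both are non-empty, then the bundle has $|A'|\cdot|B'|$ frames. Its widest frame is $(u,d,\min A',\max B')$, and its narrowest frame is $(u,d,\max A',\min B')$.

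\paragraph{Running time.}
By~\eqref{eq:size}, computing the products and their groups takes $\Oh(W\log^{3}n)$ time.

For the near frames, we build a four-dimensional structure on $\Oh(\tau W\log^{2}n)$ points, in $\Oh(\tau W\log^{5}n)$ time. We then ask at most $\tau^{2}\cdot W/\tau=\tau W$ queries, each taking $\Oh(\log^{4}n)$ time.

For the far frames, all three-dimensional structures are built in $\Oh(W\log^{4}n)$ time. A product $A\times B$ gives rise to at most
\[
\tau^{2}\cdot\frac{|A\cup B|}{\tau}\le\tau(|A|+|B|)
\]
sets $M_{A,B}(u,d,x)$. By~\eqref{eq:size}, there are $\Oh(\tau W\log^{2}n)$ such sets overall, and each takes $\Oh(\log^{3}n)$ time.

The total time is $\Oh(\tau W\log^{5}n)$. By Lemmas~\ref{lem:near} and~\ref{lem:far}, the resulting $\Oh(\tau W\log^{2}n)$ bundles partition $\F$. This proves Lemma~\ref{lem:band}.

\section{Counting and Reporting}\label{sec:counting}

The proof of Theorem~\ref{thm:main} only needs every matching frame to belong to some bundle. Since our bundles are also disjoint, they give more information at no extra cost.

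\begin{theorem}\label{thm:counting}
Given a two-dimensional text of size $n$, in $\Oh(n\log^{6}n)$ time we can compute the number $k$ of its matching frames and, for all $h$ simultaneously, the largest width of a matching frame of height at least $h$. All matching frames can be reported in $\Oh(n\log^{6}n+k)$ time.
\end{theorem}
\begin{proof}
The number $k$ is the sum of the cardinalities of the bundles from Lemma~\ref{lem:all}. It is at most $n^{2}$, so it fits in a constant number of words.

For every matching frame, the summary of its bundle contains a frame that is at least as high and at least as wide. We record, for each height, the largest width among the frames in the summaries. The suffix maxima of this array are the required widths.

To report the frames, we list each bundle as soon as its summary is computed. For a bundle $N(u,d,x)$, we list the points in the box~\eqref{eq:box}. For a bundle $M_{A,B}(u,d,x)$, we list $A'$ and $B'$, and output all their combinations. Both sets are non-empty, so $|A'|+|B'|\le2|A'|\cdot|B'|$. In either case we repeat queries that were already accounted for, and spend constant additional time per reported frame. Each frame is reported exactly once.
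\end{proof}

Finally, $\Omega(n)$ time is necessary even to decide whether a matching frame exists. Place $\lfloor H/2\rfloor\lfloor W/2\rfloor=\Omega(n)$ disjoint $2\times2$ squares in the text. Fill three cells of each square with a character used nowhere else, and give every remaining cell its own unique character. The four corners of a matching frame are equal, so this text has no matching frame. Changing the fourth cell of any square to agree with the other three creates one, so a correct deterministic algorithm has to read all these cells.

\end{document}
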